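\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title[Quasi-local energy with Schwarzschild reference]{The Jang equation and the quasi-local energy with Schwarzschild reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we prove a sharp positivity theorem for the quasi-local energy with Schwarzschild reference \cite{CWWY}, in which neither the initial data nor the isometric embedding is time-symmetric. It takes the form of a quasi-local Penrose inequality. It holds for all initial data satisfying the dominant energy condition near a spacelike slice of the Schwarzschild spacetime whose boundary has a suitably convex projection. The slice need not be close to a static one. For general data we prove the inequality under an admissibility condition. Equality characterizes the Schwarzschild spacetime. The proof couples the generalized Jang equation to a harmonic function and a free boundary.
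\end{abstract}
\maketitle

\section{Introduction}
In this article, we bound from below the quasi-local energy $E(\Sigma,X,\partial_t)$ of Chen, Wang, Wang and Yau \cite{CWWY}. Here $\Sigma$ is a spacelike surface in a physical spacetime and $X$ is an isometric embedding of $\Sigma$ into the Schwarzschild spacetime of mass $m>0$. The bound is
\begin{equation}\label{main}
m+E(\Sigma,X,\partial_t)\ \ge\ \sqrt{\frac{A}{16\pi}},
\end{equation}
where $A$ is the area of the throat of the black hole enclosed by $\Sigma$. In particular, the energy is nonnegative when the physical and the reference black holes have the same area.

In \cite{CWY}, Chen, Wang and Yau apply the Minkowski formula to the quasi-local energy with Minkowski, anti-de Sitter and Schwarzschild references. In the first two cases, positive mass theorems turn their estimates into rigidity theorems. In the third case they stop at a formula. Positivity is less well understood there. Lu and Miao \cite{LM1}, extending the work of Shi and Tam \cite{ST}, proved \eqref{main} when the initial data are time-symmetric and $X$ lies in a static slice. See \cite{Chen} for other static references. Alaee, Khuri and Yau \cite{AKY} allow general data, with $X$ still in a static slice and with a constant depending on the data. It is shown in \cite{CWWY} that a surface in the reference spacetime is a critical point of its own energy. The second variation is shown there to be nonnegative if the surface is convex, lies in a static slice and is infinitesimally rigid. The last assumption is restrictive, in view of the non-rigidity results of \cite{LW}. What has been missing is a counterpart of the theorem of Wang and Yau \cite{WY}, in which the time function of $X$ is not constant.

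A proof of the Penrose inequality for asymptotically flat initial data has recently been announced \cite{OAI}. We do not use it. It does not give \eqref{main} by the usual gluing argument, since the connection one-forms of $\Sigma$ and $X(\Sigma)$ need not agree.

The classical way to remove time symmetry is to solve the Jang equation and then make a conformal change \cite{SY}. This does not give a sharp Penrose inequality, because the conformal factor changes areas. Bray and Khuri \cite{BK1,BK2} introduced a warping function $\phi$ into the Jang equation, and proposed to determine it by a second equation. See also \cite{HK,BDKS}, and \cite{Wi} for a perturbative approach. Our choice is to take $\phi$ harmonic on the Jang graph, equal to the static potential on $\Sigma$ and to zero on an inner boundary $S$. We take the conformal factor $u$ equal to $1$ on both $\Sigma$ and $S$. Then the area of $S$ is unchanged, and
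\[
\int\langle d\phi,du^2\rangle=0 .
\]
This is the only term without a sign in the weighted Schoen--Yau argument. The price is that $S$ becomes a free boundary, fixed by the condition that it be minimal after the conformal change.

The resulting integral formula is Theorem \ref{formula}. In Theorem \ref{admissible_thm} we deduce \eqref{main} for admissible data. As in \cite{WY}, admissibility includes the solvability of the equations. In Theorem \ref{invertible} we use the same formula to show that the linearized equations are invertible at Schwarzschild slices with no smallness condition on the time function. This leads to the main result, Theorem \ref{main_thm}: inequality \eqref{main} holds, with rigidity and with no admissibility assumption, for all nearby data and embeddings. Corollaries \ref{minimizing} and \ref{CV} give a strict minimizing property and a local Cohn-Vossen theorem for surfaces in the Schwarzschild spacetime. We do not prove solvability for data far from Schwarzschild, and there \eqref{main} remains conditional.

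\section{The Schwarzschild reference and the time-symmetric inequality}
In this section, we recall the definition of the energy and the theorem of Lu and Miao.

Let $r(\rho)$ be the even function with $r(0)=2m$ and $r''=m/r^2$, and put $V=r'$, so that $V^2=1-2m/r$. The complete static slice of the Schwarzschild spacetime is $\R\times S^2$ with the metric
\[
g_m=d\rho^2+r^2dS^2 .
\]
The exterior spacetime is $-V^2dt^2+g_m$ on $\{\rho>0\}$. We have $\nabla^2V=V Ric$ and $\Delta V=0$. The horizon $S_0=\{\rho=0\}$ is totally geodesic, has area $16\pi m^2$, and $\partial_\rho V=1/4m$ on it.

\begin{definition}
A closed embedded surface $\widehat\Sigma\subset\{\rho>0\}$ enclosing $S_0$ is a reference surface if it is strictly convex and its outward unit normal satisfies $\langle\hat\nu,\partial_\rho\rangle>1/\sqrt3$.
\end{definition}

Since $Ric(\hat\nu,\hat\nu)=mr^{-3}(1-3\langle\hat\nu,\partial_\rho\rangle^2)$, such a surface is star-shaped and has $Ric(\hat\nu,\hat\nu)<0$. The condition is open, and every sphere $r=\mathrm{const}>2m$ satisfies it. We write $\widehat H$ for the mean curvature of $\widehat\Sigma$.

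\begin{theorem}[Lu--Miao \cite{LM1,LM2}]\label{LuMiao}
Let $(\Omega,\tilde g)$ be a compact connected orientable $3$-manifold with nonnegative scalar curvature and boundary $\Sigma\sqcup S$. Suppose that $\Sigma$ has mean curvature $\tilde H>0$, that $S$ is minimal, and that $\Omega$ contains no other closed minimal surface. Let $\widehat X$ be an isometry of $\Sigma$ onto a reference surface. Then
\[
m+\frac1{8\pi}\int_\Sigma V(\widehat H-\tilde H)\,d\widehat\Sigma\ \ge\ \sqrt{\frac{|S|}{16\pi}} .
\]
If equality holds, $\widehat X$ extends to an isometry of $\Omega$ onto the region between $S_0$ and $\widehat\Sigma$.
\end{theorem}

The inequality is \cite[Theorem 1.1]{LM1}, where equality is shown to force $\tilde H=\widehat H$ and $|S|=16\pi m^2$. The last statement then follows by attaching the exterior of $\widehat\Sigma$ and using the rigidity of the Penrose inequality with corners \cite{LM2}.

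Let $(\Omega,g,k)$ be an initial data set, where $k=\langle D_{(\cdot)}n,\cdot\rangle$ and $n$ is the future unit normal. For a symmetric tensor $k$ we write $\pi_k=k-(\tr_gk)g$. The energy and momentum densities are
\[
\mu=\tfrac12(R_g-\langle\pi_k,k\rangle),\qquad J=\dv_g\pi_k ,
\]
and the dominant energy condition is $\mu\ge|J|$. Let $\Sigma$ be a boundary component with outward normal $\nu$ and mean curvature $H_g$. We always assume
\begin{equation}\label{untrapped}
H_g>|\tr_\Sigma k| ,
\end{equation}
so that the mean curvature vector $H$ of $\Sigma$ is spacelike. For a normal frame $\{e_3,e_4\}$ with $e_3$ outward and $e_4$ future directed, let $\alpha_{e_3}=\langle D_{(\cdot)}e_3,e_4\rangle$. We write $\alpha_H$ when $e_3=-H/|H|$. These quantities depend only on $(g,k)$.

Let $X=(\tau,\widehat X)$ be an isometric embedding of $\Sigma$ into the exterior spacetime such that $\widehat X$ is an embedding onto a reference surface. We regard $V$ and $\widehat H$ as functions on $\Sigma$ through $\widehat X$, and put
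\[
T=V^2\nabla^\Sigma\tau,\qquad a=V\sqrt{1+V^2|\nabla^\Sigma\tau|^2},\qquad b=\dv_\Sigma T .
\]
The metric of $\widehat\Sigma$ is $g|_\Sigma+V^2d\tau^2$, and $V\,d\widehat\Sigma=a\,d\Sigma$. The quasi-local energy \cite{CWWY} is defined by
\[
8\pi E(\Sigma,X,\partial_t)=\int_\Sigma V\widehat H\,d\widehat\Sigma-\int_\Sigma\Big[\sqrt{a^2|H|^2+b^2}-b\sinh^{-1}\frac{b}{a|H|}-\alpha_H(T)\Big]d\Sigma .
\]
It vanishes if $|H|$ and $\alpha_H$ agree with those of $X(\Sigma)$ \cite[Proposition 2.4]{CWWY}.

For a function $\theta$ on $\Sigma$, consider the frame
\begin{equation}\label{frame}
e_3=\cosh\theta\,\nu-\sinh\theta\,n,\qquad e_4=\cosh\theta\,n-\sinh\theta\,\nu .
\end{equation}
Then $\alpha_{e_3}=d\theta-k(\cdot,\nu)$. Following \cite{WY}, we define
\begin{equation}\label{hdef}
\mathfrak h(k,\theta)=-a\langle H,e_3\rangle-\alpha_{e_3}(T)=a(H_g\cosh\theta-\tr_\Sigma k\,\sinh\theta)+k(T,\nu)-T(\theta).
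\end{equation}

\begin{lemma}\label{gauge}
For every function $\theta$,
\[
8\pi E(\Sigma,X,\partial_t)\ge\int_\Sigma V\widehat H\,d\widehat\Sigma-\int_\Sigma\mathfrak h(k,\theta)\,d\Sigma .
\]
\end{lemma}
\begin{proof}
By \eqref{untrapped}, $-H/|H|$ is the vector $e_3$ in \eqref{frame} for some $\theta_H$. With $\beta=\theta-\theta_H$ we have $-\langle H,e_3\rangle=|H|\cosh\beta$ and $\alpha_{e_3}=\alpha_H+d\beta$. Hence
\[
\int_\Sigma\mathfrak h(k,\theta)\,d\Sigma=\int_\Sigma[a|H|\cosh\beta+b\beta-\alpha_H(T)]\,d\Sigma .
\]
The integrand is smallest when $\sinh\beta=-b/(a|H|)$, and then it is the one in the definition of $E$.
\end{proof}

\section{The Jang metric and an integral formula}
In this section, we compare $\mathfrak h$ with the boundary mean curvature of a Riemannian metric on $\Omega$. No differential equation is assumed yet.

Let $\Omega$ be compact, connected and orientable, with boundary $\Sigma\sqcup S$. Let $f,\phi,u$ be smooth functions on $\Omega$ with $u>0$, with $\phi>0$ on $\Omega\setminus S$, and with
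\begin{equation}\label{bc}
f=\tau,\quad\phi=V,\quad u=1\quad\text{on }\Sigma,\qquad\qquad\phi=0,\quad u=1\quad\text{on }S .
\end{equation}
Define
\[
\bar g=g+\phi^2df^2,\qquad\tilde g=u^4\bar g .
\]
Bars and tildes refer to these metrics, and $\nabla$ refers to $g$. Both metrics induce the metric of $\widehat\Sigma$ on $\Sigma$, and the original metric on $S$. Put
\[
W=\sqrt{1+\phi^2|\nabla f|^2},\qquad N=\phi W,\qquad Y=\phi^2\nabla f,\qquad v=\frac{\phi\nabla f}{W}.
\]
Then $|v|<1$, $Y=Nv$, $\bar g^{-1}=g^{-1}-v\otimes v$ and $N\,dv_g=\phi\,dv_{\bar g}$.

The graph $t=f$ in the static spacetime $-\phi^2dt^2+\bar g$ has induced metric $g$. Along it $\partial_t=Nn-Y$, with $n$ now the normal of the graph. Since $\partial_t$ is a Killing field, the second fundamental form $h$ of the graph satisfies $\mathcal L_Yg=2Nh$. That is,
\[
h=W^{-1}(\phi\nabla^2f+d\phi\otimes df+df\otimes d\phi).
\]
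We write $P=h-k$. The next lemma is a form of the generalized Schoen--Yau identity of Bray and Khuri \cite{BK1,BK2}.

\begin{lemma}\label{bulk}
We have
\[
\tfrac12N\bar R=N\mu-J(Y)+\tfrac12N\langle\pi_P,P\rangle-\dv_g(\pi_P(Y,\cdot)).
\]
\end{lemma}
\begin{proof}
The Einstein tensor $G$ of the static spacetime satisfies $G(\partial_t,\cdot)=-\frac12\bar R\langle\partial_t,\cdot\rangle$. Evaluating on $n$ and using the Gauss and Codazzi equations, we get $\frac12N\bar R=N\mu_h-J_h(Y)$, where $\mu_h,J_h$ are the densities of $(g,h)$. Now
\[
\mu_h=\mu-\langle\pi_P,h\rangle+\tfrac12\langle\pi_P,P\rangle,\qquad J_h(Y)=J(Y)+\dv_g(\pi_P(Y,\cdot))-N\langle\pi_P,h\rangle ,
\]
and the terms $\langle\pi_P,h\rangle$ cancel.
\end{proof}

\begin{lemma}\label{boundary}
Define $\theta$ on $\Sigma$ by $a\sinh\theta=\langle Y,\nu\rangle$. Then
\[
a\bar H=\mathfrak h(k,\theta)+\pi_P(Y,\nu).
\]
\end{lemma}
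\begin{proof}
The tangential part of $Y$ is $T$, and $a\cosh\theta=N$. So \eqref{hdef} reads
\[
\mathfrak h(k,\theta)=NH_g+\pi_k(Y,\nu)-T(\theta),
\]
and it suffices to show $\mathfrak h(h,\theta)=a\bar H$. In the static spacetime, $\partial_t=ae_4-T$ along the boundary of the graph. Hence $e_4$ is tangent to the cylinder $\R\times\Sigma$ and $e_3$ is its outward normal. The shape operator of the cylinder has the eigenvector $\partial_t$ with eigenvalue $c=e_3(\phi)/\phi$, and its trace is $\bar H+c$. Therefore
\[
\mathfrak h(h,\theta)=a\big(\bar H+c+\langle D_{e_4}e_3,e_4\rangle\big)-\langle D_Te_3,e_4\rangle=a(\bar H+c)+c\langle\partial_t,e_4\rangle=a\bar H .\qedhere
\]
\end{proof}

\begin{theorem}\label{formula}
With $\theta$ as in Lemma \ref{boundary},
\begin{equation}\label{identity}
\int_\Sigma V\tilde H\,d\widehat\Sigma+\frac12\int_\Omega\phi\tilde R\,dv_{\tilde g}=\int_\Sigma\mathfrak h(k,\theta)\,d\Sigma+\int_\Omega\big[\phi\,\mathcal Q-2(u^2-1)\bar\Delta\phi\big]dv_{\bar g},
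\end{equation}
where
\[
\mathcal Q=u^2\big(\mu-J(v)+\tfrac12\langle\pi_P,P\rangle\big)+2u\,\pi_P(v,\nabla u)+4|du|_{\bar g}^2 .
\]
At a point where $\tr_{\bar g}P=0$ we have, with $q=P(v,\cdot)$,
\begin{equation}\label{squares}
\mathcal Q=u^2\big(\mu-J(v)+\tfrac12|P|_{\bar g}^2\big)+|uq+du|_{\bar g}^2+3|du|_{\bar g}^2 .
\end{equation}
\end{theorem}
\begin{proof}
We have $\tilde H=\bar H+4\bar\nu(u)$ and $\tilde R\,dv_{\tilde g}=u(\bar Ru-8\bar\Delta u)\,dv_{\bar g}$. After an integration by parts using \eqref{bc}, the left side of \eqref{identity} becomes
\[
\int_\Sigma V\bar H\,d\widehat\Sigma+\int_\Omega\big[\tfrac12\phi\bar Ru^2+4\phi|du|^2_{\bar g}+2\langle d\phi,d(u^2-1)\rangle_{\bar g}\big]dv_{\bar g}.
\]
Since $u^2-1$ vanishes on all of $\partial\Omega$, the last term integrates to $-2\int(u^2-1)\bar\Delta\phi$. By Lemma \ref{bulk}, and since $Y=0$ on $S$,
\[
\int_\Omega\big[\tfrac12\phi\bar Ru^2+4\phi|du|^2_{\bar g}\big]dv_{\bar g}=\int_\Omega\phi\,\mathcal Q\,dv_{\bar g}-\int_\Sigma\pi_P(Y,\nu)\,d\Sigma .
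\]
Lemma \ref{boundary} now gives \eqref{identity}.

If $\tr_{\bar g}P=0$, then $\tr_gP=P(v,v)$. Using $\bar g^{-1}=g^{-1}-v\otimes v$, we find
\[
\langle\pi_P,P\rangle=|P|_g^2-P(v,v)^2=|P|^2_{\bar g}+2|q|^2_{\bar g},\qquad\pi_P(v,\nabla u)=\langle q,du\rangle_{\bar g}.
\]
Completing the square gives \eqref{squares}.
\end{proof}

\section{Lower bound of the quasi-local energy}
In this section, we choose $f$, $\phi$ and $u$ so that every bulk term in \eqref{identity} vanishes or has a sign. The equations are
\begin{equation}\label{system}
\tr_{\bar g}(h-k)=0,\qquad\bar\Delta\phi=0,\qquad8\bar\Delta u=\bar Ru\qquad\text{in }\Omega ,
\end{equation}
the first being the generalized Jang equation. Let $\nu_S$ be the unit normal of $S$ pointing into $\Omega$, and let $H_S$ be the corresponding mean curvature for $g$. Since $\bar g-g$ vanishes to second order on $S$, the surface $S$ is minimal for $\tilde g$ if and only if
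\begin{equation}\label{free}
H_S+4\nu_S(u)=0 .
\end{equation}
We regard \eqref{free} as the equation for the position of $S$ in a larger initial data set.

\begin{definition}
The pair $(\Omega,X)$ is admissible if \eqref{bc}, \eqref{system} and \eqref{free} have a smooth solution with $u>0$, such that $\tilde H>0$ on $\Sigma$ and $(\Omega,\tilde g)$ contains no closed minimal surface other than $S$.
\end{definition}

By the maximum principle, $\phi>0$ on $\Omega\setminus S$ for such a solution.

\begin{theorem}\label{admissible_thm}
Suppose that $(\Omega,g,k)$ satisfies the dominant energy condition and $(\Omega,X)$ is admissible. Then
\begin{equation}\label{lower}
m+E(\Sigma,X,\partial_t)\ge\sqrt{\frac{|S|}{16\pi}}+\frac1{8\pi}\int_\Omega\phi\Big[u^2\big(\mu-|J|+\tfrac12|h-k|^2_{\bar g}\big)+3|du|^2_{\bar g}\Big]dv_{\bar g},
\end{equation}
where $|S|$ is the area for $g$. If $m+E=\sqrt{|S|/16\pi}$, then $S$ is a minimal sphere of area $16\pi m^2$, and $X$ extends to an isometric embedding of $(\Omega\setminus S,g)$ into the exterior Schwarzschild spacetime with second fundamental form $k$.
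\end{theorem}
\begin{proof}
The last equation in \eqref{system} says that $\tilde R=0$. By Lemma \ref{gauge} and Theorem \ref{formula},
\[
8\pi E(\Sigma,X,\partial_t)\ge\int_\Sigma V(\widehat H-\tilde H)\,d\widehat\Sigma+\int_\Omega\phi\,\mathcal Q\,dv_{\bar g}.
\]
The metric $\tilde g$ satisfies the hypotheses of Theorem \ref{LuMiao}, and $S$ has the same area for $\tilde g$ and $g$. Together with \eqref{squares} and $|v|<1$, this gives \eqref{lower}.

In the equality case the integral in \eqref{lower} vanishes. Thus $h=k$ and $u=1$, and $H_S=0$ by \eqref{free}. Equality also holds in Theorem \ref{LuMiao}, so we may identify $(\Omega,\bar g)$ with the region between $S_0$ and $\widehat\Sigma$ by an isometry extending $\widehat X$. Then $\phi$ and $V$ are harmonic functions with the same boundary values, so $\phi=V$. The graph of $f$ is the required embedding.
\end{proof}

\section{The linearized equations at a Schwarzschild slice}
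In this section, we show that the free boundary problem is nondegenerate at slices of the Schwarzschild spacetime.

\begin{definition}
Let $\Sigma$ be a reference surface, let $\Omega_0$ be the region between $S_0$ and $\Sigma$, and choose $\delta>0$ with $\rho>\delta$ on $\Sigma$. Put $M=\Omega_0\cup\{-\delta\le\rho\le0\}$. A model slice is the graph $t=f_0$ of a smooth function on $M$ such that $f_0=0$ for $\rho\le\delta$, $|Vdf_0|_{g_m}<1$, and the induced data $(g_0,k_0)$ satisfy \eqref{untrapped} on $\Sigma$. We denote by $X_0$ the embedding of $\Sigma$ as the outer boundary of the graph.
\end{definition}

On the collar $|\rho|\le\delta$ the data are $(g_m,0)$. Elsewhere $f_0$ need not be small. For a model slice, $(f,\phi,u)=(f_0,V,1)$ solves \eqref{bc}, \eqref{system} and \eqref{free} on $\Omega_0$, with $\bar g=\tilde g=g_m$ and $h=k_0$.

We begin with two facts about metrics near $g_m$.

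\begin{lemma}\label{nominimal}
If a metric on $\Omega_0$ is sufficiently close to $g_m$ in $C^2$ and $S_0$ is minimal for it, then $\Sigma$ has positive mean curvature and there is no other closed minimal surface.
\end{lemma}
\begin{proof}
The first claim is clear. The mean curvature of the level sets of $\rho$ is $C^1$ close to $2V/r$, which has a simple zero at $\rho=0$, and it vanishes on $S_0$. So it is positive for $\rho>0$. By the maximum principle, $\rho$ cannot have a positive maximum on a closed minimal surface.
\end{proof}

On the metrics $\mathsf g$ on $\Omega_0$ which agree with $g_m$ on $T\Sigma$, define
\[
\mathcal F(\mathsf g)=\int_\Sigma VH_{\mathsf g}\,d\widehat\Sigma+\frac12\int_{\Omega_0}VR_{\mathsf g}\,dv_{\mathsf g}+\sqrt{4\pi|S_0|_{\mathsf g}} .
\]
For a function $w$ put
\[
\mathcal S(\mathsf g,w)=\nabla_{\mathsf g}^2w-(\Delta_{\mathsf g}w)\mathsf g-w\big(Ric_{\mathsf g}-\tfrac12R_{\mathsf g}\,\mathsf g\big).
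\]
Since $V=0$ on $S_0$, the standard first variation formula reads
\begin{equation}\label{first}
D\mathcal F_{\mathsf g}(\gamma)=\frac12\int_{\Omega_0}\langle\mathcal S(\mathsf g,V),\gamma\rangle\,dv_{\mathsf g}+\frac12\int_{S_0}\Big(\sqrt{\frac{\pi}{|S_0|_{\mathsf g}}}-\nu_S(V)\Big)\tr_{S_0}\gamma .
\end{equation}
Thus $g_m$ is a critical point of $\mathcal F$. Let $D^2\mathcal F$ be the Hessian at $g_m$. Let $\mathcal T$ be the space of smooth symmetric tensors $\gamma$ which vanish on $T\Sigma$, and for which the linearized scalar curvature $DR(\gamma)$ and the linearized mean curvature of $S_0$ both vanish.

\begin{lemma}\label{second}
$D^2\mathcal F(\gamma,\gamma)\le0$ for all $\gamma\in\mathcal T$.
\end{lemma}
\begin{proof}
For $\mathsf g_s=g_m+s\gamma$, the scalar curvature $R_s$ and the mean curvature $H_s$ of $S_0$ are $O(s^2)$. For small $s$ we solve
\[
8\Delta_{\mathsf g_s}w_s=R_sw_s,\qquad w_s=1\ \text{ on }\Sigma,\qquad4\nu_S(w_s)+H_sw_s=0\ \text{ on }S_0 .
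\]
Then $w_s=1+O(s^2)$. Theorem \ref{LuMiao} and Lemma \ref{nominimal} give $\mathcal F(w_s^4\mathsf g_s)\le\mathcal F(g_m)$. Since $g_m$ is critical, the left side is $\mathcal F(g_m)+\frac12s^2D^2\mathcal F(\gamma,\gamma)+O(s^3)$.
\end{proof}

The link between a local Penrose inequality and the sign of a second variation is familiar from the work of Hollands and Wald \cite{HW}.

Next we set up the free boundary problem on a fixed domain. We need an expression for $\bar R$ with only two derivatives of $f$ and $\phi$. The metric $\bar g$ is induced on the graph of $f$ in the Riemannian manifold $g+\phi^2dt^2$. This graph has second fundamental form $\ell=h+\phi\,v(\phi)\,df^2$, and the Gauss equation gives
\begin{equation}\label{gauss}
\bar R=R_g-2Ric_g(v,v)+\frac2W\big(\nabla^2\phi-(\Delta_g\phi)g\big)(v,\nabla f)+(\tr_{\bar g}\ell)^2-|\ell|^2_{\bar g}.
\end{equation}

Fix $\lambda\in(0,1)$ and a cutoff function $\chi(\rho)$ which is $1$ near $0$ and vanishes for $\rho\ge\delta/2$. For small $\eta\in C^{3,\lambda}(S_0)$, the map
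\[
\Theta_\eta(\rho,\omega)=(\rho+\chi(\rho)\eta(\omega),\omega)
\]
takes $\Omega_0$ onto the part of $M$ outside the graph $S_\eta=\{\rho=\eta\}$. The unknowns are $\eta$ and functions $f,\phi,u$ on $\Omega_0$ with
\[
Vf,\ \phi,\ u\in C^{3,\lambda}(\Omega_0),\qquad Vf=\phi=0\ \text{ on }S_0,\qquad u=1\ \text{ on }\partial\Omega_0 .
\]
The norm of $f$ is that of $Vf$. Given data $(g,k)$ on $M$ and a map $X=(\tau,\widehat X)$, define
\[
\mathcal P(\eta,f,\phi,u)=\big(H_S+4\nu_S(u),\ \tr_{\bar g}(h-k),\ \bar\Delta\phi,\ 8\bar\Delta u-\bar Ru,\ f|_\Sigma-\tau,\ \phi|_\Sigma-V\circ\widehat X\big),
\]
computed with the data $\Theta_\eta^*(g,k)$.

Division by $V$ is bounded from the $C^{3,\lambda}$ functions vanishing on $S_0$ to $C^{2,\lambda}$. So $f$, $\phi/V$ and $Vdf=d(Vf)-f\,dV$ are in $C^{2,\lambda}$, and $V\nabla^2f$ is in $C^{1,\lambda}$. It follows that $\bar g,v\in C^{2,\lambda}$ and $h\in C^{1,\lambda}$, and by \eqref{gauss} that $\bar R\in C^{1,\lambda}$. Thus the first four components of $\mathcal P$ are in $C^{1,\lambda}$ and the last two in $C^{3,\lambda}(\Sigma)$. If $(g,k,X)$ is measured in $C^l$ with $l$ large, $\mathcal P$ is jointly $C^1$ in the data and the unknowns.

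\begin{theorem}\label{invertible}
For every model slice, the derivative of $\mathcal P$ in the unknowns at $(0,f_0,V,1)$ is an isomorphism.
\end{theorem}
\begin{proof}
In this proof $\Delta$ is the Laplacian of $g_m$. Denote a variation by $(\eta,f_1,\dot\phi,u_1)$, and put $\phi_1=\dot\phi-\chi\eta\,\partial_\rho V$, which removes the effect of $\Theta_\eta$. Let
\[
\gamma=2V\phi_1\,df_0^2+V^2(df_0\otimes df_1+df_1\otimes df_0).
\]
This tensor is supported in $\{\rho\ge\delta\}$. The first four components of the derivative are
\begin{equation}\label{linear}
\begin{split}
&-\Delta_{S_0}\eta+\frac{\eta}{4m^2}+4\partial_\rho u_1,\\
&W^{-1}\Delta(Vf_1)+B_1(f_1,\phi_1),\\
&\Delta\phi_1+B_2(f_1,\phi_1),\\
&8\Delta u_1-DR(\gamma).
\end{split}
\end{equation}
Here $B_1$ and $B_2$ have smooth coefficients supported in $\{\rho\ge\delta\}$. The operator $B_1$ has order one. The term $B_2=\frac d{ds}|_{s=0}\Delta_{g_m+s\gamma}V$ has order two in $f_1$ and one in $\phi_1$. By \eqref{gauss}, $DR(\gamma)$ has order two in $(f_1,\phi_1)$.

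Modulo compact operators, the system is triangular in the order $\eta,f_1,\dot\phi,u_1$. Its diagonal consists of $-\Delta_{S_0}+1/4m^2$ and three Dirichlet problems for $\Delta$. So it is Fredholm of index zero, and it remains to show that the kernel is trivial.

Consider an element of the kernel. Near $S_0$ the functions $Vf_1$ and $u_1$ are harmonic with zero boundary values, hence smooth. Then $\eta$ and $\phi_1$ are smooth there. Elsewhere smoothness follows by applying Schauder theory to the last three expressions in \eqref{linear} in turn. We argue in three steps.

\medskip
\noindent\emph{Step 1: the squares in the integral formula vanish.}
We apply Theorem \ref{formula} to the vacuum data $\Theta_{s\eta}^*(g_0,k_0)$ and the functions
\[
f_s=f_0+sf_1,\qquad\phi_s=V+s\dot\phi,\qquad u_s=1+su_1 .
\]
These satisfy \eqref{bc} exactly, and \eqref{system} and \eqref{free} up to $O(s^2)$. Hence $\tilde\gamma=\frac d{ds}|_{s=0}\tilde g_s$ belongs to $\mathcal T$, and $P_s=s\dot P+O(s^2)$ with $\tr_{g_m}\dot P=0$.

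Since $\tilde R_s=O(s^2)$, replacing $\phi_s$ by $V$ on the left of \eqref{identity} costs $O(s^3)$. The term $(u_s^2-1)\bar\Delta\phi_s$ is also $O(s^3)$. Since $E(\Sigma,X_0,\partial_t)=0$, Lemma \ref{gauge} gives $\int\mathfrak h(k_0,\theta_s)\,d\Sigma\ge\int V\widehat H\,d\widehat\Sigma$. Finally, $|S_0|_{\tilde g_s}=|S_{s\eta}|_{g_m}\ge16\pi m^2$. Applying the algebra of \eqref{squares} to the leading term of $\mathcal Q$, we obtain
\[
\mathcal F(\tilde g_s)\ge\mathcal F(g_m)+s^2\int_{\Omega_0}V\big(\tfrac12|\dot P|^2+3|du_1|^2\big)dv_{g_m}+O(s^3).
\]
Comparison with Lemma \ref{second} yields
\[
\dot P=0,\qquad u_1=0,\qquad D^2\mathcal F(\tilde\gamma,\tilde\gamma)=0 .
\]
The first line of \eqref{linear} then gives $\eta=0$. Thus $\tilde\gamma=\gamma$, and $\phi_1=0$ on $\partial\Omega_0$.

\medskip
\noindent\emph{Step 2: the linearized static equations hold.}
The form $D^2\mathcal F$ is semidefinite on $\mathcal T$ and vanishes at $\gamma$. So $D^2\mathcal F(\gamma,\gamma')=0$ for all $\gamma'\in\mathcal T$. Let $\mathcal S_1=\frac d{ds}|_{s=0}\mathcal S(g_m+s\gamma,V)$. Since $\gamma$ vanishes near $S_0$, differentiating \eqref{first} gives
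\begin{equation}\label{orth}
\int_{\Omega_0}\langle\mathcal S_1,\gamma'\rangle=0\qquad\text{for all }\gamma'\in\mathcal T .
\end{equation}
Let $\gamma''$ be any symmetric tensor with compact support in the interior of $\Omega_0$. Solve
\[
8\Delta w=DR(\gamma''),\qquad2\Delta V_1=\tr\mathcal S_1 ,
\]
both with zero Dirichlet data on $\Sigma$ and zero Neumann data on $S_0$. Then $\gamma''+4wg_m\in\mathcal T$. Also,
\[
\int4w\tr\mathcal S_1=\int8V_1\Delta w=\int V_1\,DR(\gamma'')=\int\langle\mathcal S(g_m,V_1),\gamma''\rangle .
\]
As $\gamma''$ is arbitrary, \eqref{orth} implies
\begin{equation}\label{linstatic}
\mathcal S_1+\mathcal S(g_m,V_1)=0 .
\end{equation}

Near $S_0$ we have $\mathcal S_1=0$, so $\nabla^2V_1=V_1Ric$ there. Tracing over the totally geodesic surface $S_0$ gives $\Delta_{S_0}V_1=V_1/4m^2$, and hence $V_1=0$ on $S_0$. Since $DR(\gamma)=0$, we have $\tr\mathcal S_1=-2B_2=2\Delta\phi_1$. So $V_1-\phi_1$ is harmonic and vanishes on $\partial\Omega_0$. Therefore $\phi_1=V_1$. In particular,
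\begin{equation}\label{jet}
\phi_1=0,\qquad d\phi_1=0\qquad\text{on }S_0 .
\end{equation}
The Einstein tensor of $-\phi^2dt^2+\bar g$ has time component $\frac12\bar R$ and spatial part $-\phi^{-1}\mathcal S(\bar g,\phi)$. By \eqref{linstatic} and $DR(\gamma)=0$, the Ricci tensor $\mathbf{Ric}_s$ of $-\phi_s^2dt^2+\bar g_s$ is $O(s^2)$ on $\{\rho>0\}$.

\medskip
\noindent\emph{Step 3: the variation of the Killing field vanishes.}
The graph of $f_s$ in this spacetime has metric $g_0$ and second fundamental form $h_s=k_0+O(s^2)$. Since $N_sn-Y_s$ is a Killing field, the evolution equations for the metric and the second fundamental form give
\[
\mathcal L_{Y_s}g_0=2N_sh_s,\qquad\nabla^2N_s-\mathcal L_{Y_s}h_s=N_s\big(Ric_{g_0}+(\tr h_s)h_s-2h_s^2-\mathbf{Ric}_s\big),
\]
with derivatives and traces taken for $g_0$. Differentiating at $s=0$, we obtain the equations of Killing initial data \cite{Mo},
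\[
\mathcal L_{\dot Y}g_0=2\dot Nk_0,\qquad\nabla^2\dot N-\mathcal L_{\dot Y}k_0=\dot N\big(Ric_{g_0}+(\tr k_0)k_0-2k_0^2\big).
\]
The second equation and the derivative of the first express $\nabla^2\dot N$ and $\nabla^2\dot Y$ linearly in terms of the $1$-jet of $(\dot N,\dot Y)$. So this jet satisfies a linear homogeneous ordinary differential equation along every curve in $\Omega_0$.

Near $S_0$ we have $\dot N=\phi_1$ and $\dot Y=V^2\nabla f_1$. By \eqref{jet} the jet vanishes on $S_0$, and hence everywhere. From $\phi^2=N^2-|Y|^2$ we get $\phi_1=0$, and then $\nabla f_1=0$. Since $f_1=0$ on $\Sigma$, the kernel is trivial.
\end{proof}

\section{Positivity and rigidity near the Schwarzschild spacetime}
In this section, we remove the admissibility assumption near a model slice. For a metric $g$ on $M$, we define the area of the throat by
\[
A=\inf\big\{|S|_g:\ S\subset\{|\rho|\le\delta\}\text{ is a closed surface homologous to }S_0\big\}.
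\]
For the model slice, $A=16\pi m^2$.

\begin{theorem}\label{main_thm}
Let $(M,g_0,k_0)$ be a model slice with boundary embedding $X_0$. There is a neighborhood $\mathcal U$ of $(g_0,k_0,X_0)$ in the $C^\infty$ topology with the following property. Suppose that $(g,k,X)\in\mathcal U$, that $(g,k)$ satisfies the dominant energy condition, and that $X$ is an isometric embedding of $(\Sigma,g|_\Sigma)$. Then
\[
m+E(\Sigma,X,\partial_t)\ge\sqrt{\frac A{16\pi}} .
\]
If equality holds, there is a minimal sphere of area $A=16\pi m^2$ in the collar, and $X$ extends to an isometric embedding of the region between this sphere and $\Sigma$ into the Schwarzschild spacetime, with second fundamental form $k$.
\end{theorem}
\begin{proof}
If $\mathcal U$ is small, then \eqref{untrapped} holds and $\widehat X(\Sigma)$ is a reference surface. By Theorem \ref{invertible} and the implicit function theorem, $\mathcal P=0$ has a solution close to $(0,f_0,V,1)$. We transfer it to $\Omega=\Theta_\eta(\Omega_0)$, whose inner boundary is $S=S_\eta$.

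We show that the solution is smooth. The difference of the connections of $\bar g$ and $g$ is
\[
\bar\Gamma^p_{ij}-\Gamma^p_{ij}=v^ph_{ij}-\phi f_if_j\,\bar g^{pq}\phi_q .
\]
Also $Wh=\nabla^2(\phi f)-f\nabla^2\phi$. So the first two equations of \eqref{system} give
\begin{equation}\label{boot}
\begin{split}
\bar g^{ij}\nabla_i\nabla_j\phi&=(\tr_{\bar g}k)\,v(\phi)-\phi|df|^2_{\bar g}|d\phi|^2_{\bar g},\\
\bar g^{ij}\nabla_i\nabla_j(\phi f)&=f\,\bar g^{ij}\nabla_i\nabla_j\phi+W\tr_{\bar g}k .
\end{split}
\end{equation}
Suppose that $\eta,\phi,\phi f,u\in C^{j+1,\lambda}$, as is the case for $j=2$. Equation \eqref{free} prescribes a $C^{j,\lambda}$ mean curvature for $S$, so $\eta\in C^{j+2,\lambda}$.

Since $d\phi\ne0$ on $S$, the quantities $f$, $\phi\,df$, $v$ and $\bar g$ are in $C^{j,\lambda}$. So is $\phi f_pf_q$, because
\[
d(\phi f_pf_q)=f_p\,d(\phi f_q)+f_q\,d(\phi f_p)-f_pf_q\,d\phi .
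\]
Schauder theory applied to \eqref{boot} gives $\phi,\phi f\in C^{j+2,\lambda}$. Then $\bar R\in C^{j,\lambda}$ by \eqref{gauss}, and $u\in C^{j+2,\lambda}$. By induction, everything is smooth up to the boundary.

The metric $\Theta_\eta^*\tilde g$ is close to $g_m$ in $C^2$. By Lemma \ref{nominimal}, $(\Omega,X)$ is admissible. Since $|S|\ge A$, both claims follow from Theorem \ref{admissible_thm}.
\end{proof}

In particular, if $A\ge16\pi m^2$, then $E\ge0$. Whenever the expression for $E$ in \cite[Theorem 6.2]{CWY} applies to such data and is nonpositive, the region outside the throat therefore lies in the Schwarzschild spacetime.

Taking the physical data to be the model slice, we obtain a strict minimizing property. Unlike the second variation theorem of \cite{CWWY}, it needs neither a static slice nor infinitesimal rigidity.

\begin{corollary}\label{minimizing}
Let $\Sigma$ be the outer boundary of a model slice. Then $E(\Sigma,X,\partial_t)\ge0$ for every isometric embedding $X$ sufficiently close to $X_0$. Equality holds if and only if $X$ differs from $X_0$ by a time translation and an orthogonal transformation.
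\end{corollary}
\begin{proof}
The inequality is Theorem \ref{main_thm} with $A=16\pi m^2$. If equality holds, the vacuum data $(g_0,k_0)$ outside the throat have two embeddings in the exterior spacetime, extending $X_0$ and $X$. By uniqueness for the vacuum Cauchy problem, they differ by a local isometry preserving the time orientation. On a connected open set, such an isometry is the composition of a time translation and an orthogonal transformation. Conversely, these maps preserve $|H|$ and $\alpha_H$, so the energy vanishes.
\end{proof}

\begin{corollary}\label{CV}
Let $\Sigma$ be the outer boundary of a model slice. An isometric embedding $X$ sufficiently close to $X_0$, with the same $|H|$ and $\alpha_H$ as $X_0$, is congruent to $X_0$.
\end{corollary}
\begin{proof}
The hypothesis gives $E(\Sigma,X,\partial_t)=0$, and Corollary \ref{minimizing} applies.
\end{proof}

\end{document}
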